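\documentclass[aps,prd,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks[1]

\begin{document}
\title{Nonlinear stability of accelerating $f(T,B)$ cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the late time de Sitter phase of $f(T,B)$ gravity is tested against inhomogeneous perturbations in the full nonlinear theory. For Gowdy symmetric tetrads on the three-torus, the field equations reduce to a symmetric hyperbolic system with one averaged condition. For generic $f$, the de Sitter solution is nonlinearly stable in this class when two explicit squared masses are positive, and unstable when either is negative. Homogeneous perturbations detect only one of them, and some known attractors are therefore unstable. The accelerating solution of the model $f=\alpha T\log(T/T_0)+\beta B$, sourced by a scalar field, is proved to be stable in the Gowdy class for every $\beta$. Exact helical solutions show that the symmetry assumption cannot be dropped.
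\end{abstract}

\maketitle
\noindent\textbf{Keywords}: $f(T,B)$ gravity, de Sitter solution, Gowdy space-time, Nonlinear stability.

\section{Introduction}

Observations of distant supernovae \cite{Riess,Perlmutter} show that the cosmic expansion is accelerating. One way to account for this is to modify General Relativity (GR) in its teleparallel form, where the Lagrangian is the torsion scalar $T$. This leads to $f(T)$ gravity \cite{FF07}, and to $f(T,B)$ gravity \cite{BBW}, where $B=R+T$ is the boundary term. The latter contains both $f(T)$ and $f(R)$ gravity; see the review \cite{Review}. Kadam, Mishra and Tripathy \cite{KMT} constructed an accelerating solution for $f=\alpha T\log(T/T_0)+\beta B$ that approaches de Sitter space. They argued for its stability using linear, homogeneous and isotropic perturbations.

Most stability studies in this theory share that restriction. Homogeneous perturbations of reconstructed models were treated in Ref.~\cite{BZA}. De Sitter attractors of the Friedmann (FLRW) equations have been found by dynamical system methods \cite{Franco,PL,KTM}, recently by Liu, Gao and Razzaq \cite{LGR}. In $f(R)$ gravity this is enough at linear order, because homogeneous and inhomogeneous perturbations of de Sitter space give the same condition \cite{Faraoni}. Bahamonde \emph{et al.} \cite{Pert} derived the linear inhomogeneous equations of $f(T,B)$ gravity. They obtained the constraint on the perturbation of $f_T+f_B$ that reappears below, and found several branches for the effective gravitational constant. Exact inhomogeneous solutions were considered in Ref.~\cite{Najera}. Nonlinear stability of de Sitter expansion is known in GR \cite{Friedrich,Ringstrom}, but we know of no such result for $f(T,B)$ gravity. One obstacle is that the evolution need not be unique. In $f(T)$ gravity, Izumi, Gu and Ong \cite{IGO} made the anisotropy an arbitrary function of time, by means of a boost that grows linearly in space.

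Here we prove a nonlinear stability criterion for inhomogeneous perturbations with Gowdy symmetry \cite{Gowdy}. These depend on time and one periodic coordinate, and carry scalar modes and both gravitational wave polarisations. For generic $f$ the criterion involves
\begin{equation}\label{masses}
M_{\rm h}^2=-\frac{f_T+H^2(12f_{TT}+54f_{TB}+54f_{BB})}{3f_{BB}},\qquad
M_{\rm i}^2=-\frac{f_T\,(f_{TT}+2f_{TB}+f_{BB})}{3\,(f_{TT}f_{BB}-f_{TB}^2)}-4H^2,
\end{equation}
evaluated on the de Sitter solution. The first is the mass seen by homogeneous analyses. The second gives an independent condition. In Sec.~\ref{sec:field} we reduce the field equations to two dimensions, and in Sec.~\ref{sec:model} we bring them to hyperbolic form. Sec.~\ref{sec:stab} contains the stability theorem, its applications and the role of the symmetry. The results are collected in Sec.~\ref{sec:concl}.

\section{$f(T,B)$ Gravity Field Equations}\label{sec:field}

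We use the signature $(-+++)$, the Weitzenb\"ock gauge and $8\pi G=1$. The matter is a scalar field $\chi$ with potential $u$, which includes the vacuum case. With smooth $f$ and $u$, the action is
\begin{equation}
S=\frac12\int d^4x\,e\left[f(T,B)-(\nabla\chi)^2-2u(\chi)\right].
\end{equation}
In terms of the tetrad vectors $e_A$ and the Levi-Civita divergence,
\begin{equation}\label{W}
B=2\dv W,\qquad W=(\dv e_0)\,e_0-\sum_{i=1}^3(\dv e_i)\,e_i,\qquad T=B-R .
\end{equation}
We define
\begin{equation}
\phi=-f_T,\qquad \psi=f_T+f_B,\qquad F=f_B=\phi+\psi,\qquad 2V=\phi R+\psi B-f+2u,
\end{equation}
so that
\begin{equation}\label{dV}
2\,dV=R\,d\phi+B\,d\psi+2u'\,d\chi .
\end{equation}
Since $\delta f=\phi\,\delta R+\psi\,\delta B$, the tetrad equations follow from varying $\int e\,[\phi R+\psi B-(\nabla\chi)^2-2V]$ with $\phi,\psi,V$ held fixed. Up to a divergence, $\psi B=-2W\cdot\nabla\psi$. Hence a term $\beta B$ in $f$ drops out of the exact equations, and so out of every perturbation equation. Where $\psi$ is constant, the tetrad equations are
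\begin{equation}\label{const}
\phi\,G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi+Vg_{\mu\nu}=\nabla_\mu\chi\nabla_\nu\chi-\tfrac12g_{\mu\nu}(\nabla\chi)^2 .
\end{equation}

Our background is the diagonal de Sitter tetrad with constant $H>0$. It has
\begin{equation}
T=6H^2,\qquad B=18H^2,\qquad \chi=0,\qquad u'(0)=0,\qquad V=3H^2\phi .
\end{equation}
We assume $\phi\neq0$ and $u''(0)>0$ there. Put
\begin{equation}
\Delta=f_{TT}f_{BB}-f_{TB}^2,\qquad \Sigma=f_{TT}+2f_{TB}+f_{BB}.
\end{equation}
We treat three classes of Lagrangians, defined by their behaviour near this background.
\begin{itemize}
\item[I.] $f_{BB}\ne0$ and $\Delta\neq0$. This is the generic case.
\item[II.] $f_{BB}\neq0$, $\Delta\equiv0$ and $\Sigma\ne0$. An example is $-T+\tilde f(B)$ with $\tilde f''\neq0$.
\item[III.] $f=\tilde f(T)+\beta B$, with $f_{TT}\neq0$ and $f_T+12H^2f_{TT}\neq0$. This contains the model of Ref.~\cite{KMT}.
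\end{itemize}

Let space be a torus with coordinates $(x,y,z)$, where $z$ has period $2\pi$. We call a tetrad \emph{Gowdy symmetric} if it is invariant under translations of $x,y$, and under $(x,y)\to(-x,-y)$ combined with the constant rotation $(e_1,e_2)\to(-e_1,-e_2)$. Then
\begin{equation}
g=g_2+e^{2s}\left[e^{P}(dx+Q\,dy)^2+e^{-P}dy^2\right],
\end{equation}
where the Lorentzian metric $g_2$ and the functions $s,P,Q$ are defined on the two-dimensional quotient. The pair $e_1,e_2$ is tangent to the orbits and contains a rotation angle $\vartheta$. The pair $e_0,e_3$ is obtained from a reference frame $\bar e_0,\bar e_3$ of $g_2$ by a boost of rapidity $\lambda$. All these functions, and $\chi$, are periodic in $z$.

Until the end of Sec.~\ref{sec:model}, $\nabla$ and $\Box$ refer to $g_2$, whose scalar curvature is $R_2$. We write $X=(P,Q)$ and $|\nabla X|^2=(\nabla P)^2+e^{2P}(\nabla Q)^2$. Since $\dv e_1=\dv e_2=0$, Eq.~\eqref{W} gives $W=w-2\nabla s$, where
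\begin{equation}
w=(\nabla\!\cdot\bar e_0+\bar e_3\lambda)\,\bar e_0-(\nabla\!\cdot\bar e_3+\bar e_0\lambda)\,\bar e_3,\qquad 2\nabla\!\cdot w=R_2 .
\end{equation}
It follows that
\begin{equation}\label{RT}
R=R_2-4\Box s-6(\nabla s)^2-\tfrac12|\nabla X|^2,\qquad
T=4w\cdot\nabla s-2(\nabla s)^2+\tfrac12|\nabla X|^2 .
\end{equation}
The angle $\vartheta$ is absent; it is a remnant symmetry in the sense of Ref.~\cite{Remnant}.

The symmetry group is compact, so any variation can be averaged over it. The reduced action therefore gives all the field equations \cite{Palais}. After integration by parts, its Lagrangian is
\begin{equation}
\mathcal L_2=e^{2s}\left[\phi R_2+4\nabla s\cdot\nabla F+2\phi(\nabla s)^2-\tfrac12\phi|\nabla X|^2-(\nabla\chi)^2-2V-2w\cdot\nabla\psi\right].
\end{equation}
Variation of $\lambda$ gives $ds\wedge d\psi=0$. Near de Sitter space $\nabla s$ is timelike, and so
\begin{equation}\label{psi}
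\psi=\psi(s).
\end{equation}
Set $Y=e^{2s}\phi$ and $\Phi=Y+\int e^{2s}d\psi$. The first and last terms of $\mathcal L_2$ then combine to $\Phi R_2$ up to a divergence, as in two-dimensional dilaton gravity \cite{GKV}. Variation of $g_2$ gives
\begin{gather}
\nabla_a\nabla_b\Phi=S^{\rm TF}_{ab}-e^{2s}V\,(g_2)_{ab},\label{hess}\\
S_{ab}=4\nabla_{(a}s\nabla_{b)}\Phi-6Y\nabla_as\nabla_bs-\tfrac12Y\nabla_aX\cdot\nabla_bX-e^{2s}\nabla_a\chi\nabla_b\chi,\nonumber
\end{gather}
where TF denotes the trace-free part.

Variation of $s$ gives $2\mathcal L_2=4\nabla\!\cdot(e^{2s}\nabla F+Y\nabla s)$. We eliminate $R_2$ and $w\cdot\nabla s$ by Eq.~\eqref{RT}. Using $e^{2s}\nabla F=\nabla\Phi-2Y\nabla s$ and the trace $\Box\Phi=-2e^{2s}V$ of Eq.~\eqref{hess}, we obtain
\begin{equation}\label{seq}
12e^{-2s}\nabla\!\cdot(Y\nabla s)+2\phi R+4V-2(\nabla\chi)^2+\frac{d\psi}{ds}\left[6(\nabla s)^2+\tfrac12|\nabla X|^2-T\right]=0 .
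\end{equation}
The remaining equations are
\begin{equation}\label{wave}
\nabla\!\cdot(Y\nabla P)=Ye^{2P}(\nabla Q)^2,\qquad \nabla\!\cdot(Ye^{2P}\nabla Q)=0,\qquad \nabla\!\cdot(e^{2s}\nabla\chi)=e^{2s}u' .
\end{equation}

\section{The Cosmological Model}\label{sec:model}

\subsection{Evolution equations}

We take $s$ as time, so that $g_2=-N^2ds^2+A^2dz^2$, $\bar e_0=N^{-1}\partial_s$ and $\bar e_3=A^{-1}\partial_z$. A dot denotes $\partial_s$. Define
\begin{equation}
c=N/A,\qquad D=c\,\partial_z,\qquad \Gamma=\dot c/c,\qquad h=\dot A/A .
\end{equation}
Then $N^2\Box=-\partial_s^2+\Gamma\partial_s+D^2$ and $[\partial_s,D]=\Gamma D$. We use the first order variables
\begin{gather}
\Theta=e^{-2s}\dot\Phi=2\phi+\dot F,\qquad \Xi=e^{-2s}D\Phi=DF,\qquad \mu=-e^{-4s}(\nabla\Phi)^2,\qquad \chi_0=\dot\chi,\qquad \chi_1=D\chi,\nonumber\\
p=p_1+ip_2=\dot P+ie^P\dot Q,\qquad q=q_1+iq_2=DP+ie^PDQ .\label{vars}
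\end{gather}
The lapse is recovered from $N^2=(\Theta^2-\Xi^2)/\mu$. On de Sitter space $N=1/H$, $\Gamma=-1$, $\Theta=2\phi$ and $\mu=4H^2\phi^2$.

By Eq.~\eqref{hess}, the components of $e^{-2s}\nabla\nabla\Phi$ along $(\partial_s,\partial_s)$, $(D,D)$ and $(\partial_s,D)$ are $\mathcal E+N^2V$, $\mathcal E-N^2V$ and $\mathcal J$, where
\begin{equation}
\mathcal E=2\Theta-3\phi-\tfrac14\phi(|p|^2+|q|^2)-\tfrac12(\chi_0^2+\chi_1^2),\qquad
\mathcal J=2\Xi-\tfrac12\phi(p_1q_1+p_2q_2)-\chi_0\chi_1 .
\end{equation}
Since $\nabla\Phi$ is timelike, Eq.~\eqref{hess} is equivalent to its trace together with its contraction with $\nabla\Phi$. With Eqs.~\eqref{wave} and \eqref{vars}, this gives
\begin{equation}\label{sys}
\begin{aligned}
\dot F&=\Theta-2\phi,\qquad \dot\Theta=D\Xi+(\Gamma-2)\Theta+2N^2V,\qquad \dot\Xi=D\Theta+(\Gamma-2)\Xi,\\
\dot\mu&=-4\mu+2\Theta V+2(\Theta\mathcal E-\Xi\mathcal J)/N^2,\qquad \dot c=\Gamma c,\\
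\dot p&=Dq+\Big(\Gamma-\frac{\Theta-\dot\psi}{\phi}-ip_2\Big)p+\Big(\frac{\Xi}{\phi}+iq_2\Big)q,\qquad
\dot q=Dp+(\Gamma-ip_2)q+iq_2p,\\
\dot\chi&=\chi_0,\qquad \dot\chi_0=D\chi_1+(\Gamma-2)\chi_0-N^2u',\qquad \dot\chi_1=D\chi_0+\Gamma\chi_1,
\end{aligned}
\end{equation}
and the constraints
\begin{equation}\label{constr}
D\mu=2\Xi V+2(\Theta\mathcal J-\Xi\mathcal E)/N^2,\qquad \Xi=DF,\qquad q=DP+ie^PDQ,\qquad \chi_1=D\chi .
\end{equation}
Equation~\eqref{seq} becomes
\begin{equation}\label{Gam}
12\phi\,\Gamma=12\Theta-N^2(2\phi R+4V)+2(\chi_1^2-\chi_0^2)-\dot\psi\left[6+\tfrac12(|q|^2-|p|^2)-N^2T\right].
\end{equation}

It remains to express $T$ through the tetrad. Equation~\eqref{RT} reads
\begin{equation}\label{Tgeo}
N^2T=4(h+D\lambda)+2+\tfrac12(|q|^2-|p|^2).
\end{equation}
Let $\tanh\omega=\Xi/\Theta$. Then $\nabla\Phi$ is parallel to $m=\cosh\omega\,\bar e_0-\sinh\omega\,\bar e_3$. We have $\nabla_Dm=(h-D\omega)m_\perp$, where $m_\perp=\cosh\omega\,\bar e_3-\sinh\omega\,\bar e_0$. The $(D,m_\perp)$ component of Eq.~\eqref{hess} therefore gives
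\begin{equation}\label{hh}
h-D\omega=\frac{\Theta(N^2V-\mathcal E)+\Xi\mathcal J}{\Theta^2-\Xi^2}.
\end{equation}
Eliminating $h$, we find
\begin{equation}\label{C}
4D(\lambda+\omega)=\mathcal C:=N^2T-2-\tfrac12(|q|^2-|p|^2)-4\,\frac{\Theta(N^2V-\mathcal E)+\Xi\mathcal J}{\Theta^2-\Xi^2}.
\end{equation}
A periodic $\lambda$ exists exactly when
\begin{equation}\label{avg}
\oint \frac{\mathcal C}{c}\,dz=0 .
\end{equation}
The boost used in Ref.~\cite{IGO} is linear in $z$ and violates this condition.

From now on we regard $T$ and $B$ as independent unknown functions, with $R=B-T$. The next lemma shows that nothing is lost.

\medskip\noindent\textbf{Lemma.} \emph{Suppose that Eqs.~\eqref{psi}, \eqref{sys}, \eqref{Gam} and \eqref{avg} hold near de Sitter space, and that Eq.~\eqref{constr} holds initially. Obtain $P,Q$ by integrating $p$, and $\lambda$ from Eq.~\eqref{C}. Then the resulting tetrad has torsion scalar $T$ and boundary term $B$, and it solves the field equations.}

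\medskip\noindent\emph{Proof.} By Eq.~\eqref{sys}, the errors in the last three constraints obey linear homogeneous ordinary differential equations in $s$. They therefore vanish, and Eqs.~\eqref{seq} and \eqref{wave} hold.

Let $E_{ab}$ be the left side minus the right side of Eq.~\eqref{hess}. It is trace-free by the equation for $\dot\Theta$. Equations~\eqref{wave} and \eqref{dV} give
\begin{align*}
\nabla^aS^{\rm TF}_{ab}&=2\Box s\,\nabla_b\Phi+\left[2\Box\Phi-6\nabla\!\cdot(Y\nabla s)+e^{2s}(\nabla\chi)^2\right]\nabla_bs+\left[3(\nabla s)^2+\tfrac14|\nabla X|^2\right]\nabla_bY-e^{2s}u'\nabla_b\chi,\\
d(e^{2s}V)&=\tfrac12R\,d\Phi+e^{2s}\left(2V-\phi R+\tfrac12T\dot\psi\right)ds+e^{2s}u'd\chi .
\end{align*}
Also $\nabla^a\nabla_a\nabla_b\Phi=\nabla_b\Box\Phi+\tfrac12R_2\nabla_b\Phi$ and $dY=d\Phi-e^{2s}\dot\psi\,ds$. In $\nabla^aE_{ab}$ the $\nabla_b\chi$ terms cancel, and the coefficient of $\nabla_bs$ is $e^{2s}/2$ times Eq.~\eqref{seq}. What is left is
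\begin{equation}\label{bianchi}
\nabla^aE_{ab}=\tfrac12\left(R[g]-R\right)\nabla_b\Phi ,
\end{equation}
where $R[g]$ is the curvature of the constructed metric.

Put $Z_a=E_{ab}\nabla^b\Phi$. The equation for $\dot\mu$ says $Z_s=0$, and the first constraint says $Z_z=0$ initially. In two dimensions, the curl $\epsilon^{ca}\nabla_cE_{ab}$ of a symmetric trace-free tensor is, up to sign, the dual of its divergence. By Eq.~\eqref{bianchi} this curl is orthogonal to $\nabla\Phi$. Hence $dZ$ is linear in the undifferentiated $E_{ab}$. Since $\nabla\Phi$ is timelike, $E_{ab}$ is in turn linear in $Z$. Thus $Z_z$ obeys a linear homogeneous equation in $s$ and vanishes.

So $E_{ab}=0$, and Eq.~\eqref{bianchi} gives $R[g]=R$. Finally, Eqs.~\eqref{hh} and \eqref{C} imply Eq.~\eqref{Tgeo}. \hfill$\square$

\subsection{Closure of the system}

Choose units with $H=1$. We linearise the terms without $D$ about de Sitter space. With $\delta V=9\delta F-3\delta\phi$, Eq.~\eqref{Gam} gives $\phi\,\delta\Gamma=\delta\Theta-3\phi\,\delta(N^2)-3\delta F-\phi\,\delta R/6$. We also have $\delta\mu=4\phi\,\delta\Theta-4\phi^2\delta(N^2)$. Then
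\begin{gather}
\delta\dot F=\delta\Theta-2\delta\phi,\qquad
\delta\dot\Theta=-\delta\Theta+12\delta F-6\delta\phi-\tfrac13\phi\,\delta R,\label{lin}\\
\delta\dot\mu=-3\delta\mu+12\phi\,(\delta\Theta+3\delta F-2\delta\phi),\label{linmu}\\
\delta\mathcal C=\delta T+6(\delta\Theta-3\delta F)/\phi .\label{linC}
\end{gather}

Let $U$ be the deviation of $(F,\Theta,\Xi,\mu,p,q,\chi,\chi_0,\chi_1)$ from its de Sitter value. We start at $s=0$ and write $c=c_0e^{\ell-s}$. The constant $c_0$ is the initial Hubble radius divided by the radius of the $z$ circle. Condition~\eqref{avg} closes the system in each class.

\emph{Class I.} Here $(F,\psi)$ are local coordinates on the $(T,B)$ plane. By Eq.~\eqref{linC}, on the background $\partial\mathcal C/\partial\psi=\partial T/\partial\psi=f_{BB}/\Delta\neq0$. The implicit function theorem solves Eq.~\eqref{avg} for $\psi$ as a smooth functional of $(U,\ell)$. Differentiating this functional along Eq.~\eqref{sys} gives a linear equation for $\dot\psi$. In Eqs.~\eqref{sys} and \eqref{Gam}, $\dot\psi$ multiplies only quantities that vanish on the background. Hence this linear equation is solvable, and $\dot\psi$ does not enter the linearised system.

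\emph{Class II.} The Hessian of $f$ has rank one, so $\phi$, $\psi$ and $V-u$ are functions of $F$ alone. Since $(f_{TB}+f_{BB})^2=f_{BB}\Sigma$, we have $d\psi/dF=(f_{TB}+f_{BB})/f_{BB}\ne0$. By Eq.~\eqref{psi}, $F$ and $\Theta$ do not depend on $z$, and $\Xi=0$. We use $(F,R)$ as coordinates on the $(T,B)$ plane. On the background $\partial\Gamma/\partial R=-1/6$, so the second equation of \eqref{sys} determines $R(z)$ from $U(z)$ and the number $\dot\Theta$. Since $\partial T/\partial R=-f_{BB}/(f_{TB}+f_{BB})\neq0$, Eq.~\eqref{avg} then determines $\dot\Theta$.

\emph{Class III.} Now $F=\beta$, $\Xi=0$, $\Theta=2\phi$ and $T=T(s)$, and we omit $F,\Theta,\Xi$ from $U$. Equation~\eqref{linC} gives $\delta\mathcal C=(f_T+12f_{TT})\,\delta T/f_T$. Thus Eq.~\eqref{avg} determines $T$, with $T-6$ quadratic in $U$. The second equation of \eqref{sys} gives $\Gamma=2+(\dot\phi-N^2V)/\phi$. Differentiating the functional $T$ gives a linear equation for $\dot T$. It is solvable because the derivative of this functional vanishes at $U=0$. Finally, Eq.~\eqref{Gam} gives $R$.

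In every class we arrive at
\begin{equation}\label{abs}
\dot U=c\,\mathcal A\,\partial_zU+\mathcal LU+\mathcal N,\qquad \dot\ell=\mathcal G:=\Gamma+1 .
\end{equation}
The matrix $\mathcal A$ is constant and symmetric. The linear operator $\mathcal L$ acts as one constant matrix on the $z$-average of $U$, and as another on the part with zero average. The terms $\mathcal N$ and $\mathcal G$ are smooth functions of $U(z)$ and of finitely many $z$-independent numbers. These numbers are smooth functionals on the Sobolev space $H^1$ that vanish at $U=0$.

Let $\|U\|_k^2=\sum_n(1+n^2)^k|\hat U_n|^2$, where $\hat U_n$ are the Fourier coefficients in $z$. Fix an upper bound $\bar c$ for $c_0$. Suppose that
\begin{equation}\label{small}
\|U\|_2+\|\ell\|_2\le\delta
\end{equation}
with $\delta$ small. Taylor's formula and the Moser estimates \cite{Taylor} give, for $k\ge2$,
\begin{equation}\label{tame}
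\|\mathcal N\|_k\le C_k(\|U\|_2+\|\ell\|_2)\|U\|_k,\qquad \|\mathcal G\|_k\le(C_0+C_k\delta)\|U\|_k .
\end{equation}
Here $C_0$ comes from the linear part of $\mathcal G$ and does not depend on $k$.

The $z$-independent numbers are Lipschitz in $H^1$. Hence the usual iteration for symmetric hyperbolic systems \cite{Taylor} is bounded in $H^k$, $k\geq3$, and contracts in $H^1$. It gives local existence, uniqueness and continuous dependence on the data. Smooth solutions continue for as long as Eq.~\eqref{small} holds.

We call smooth data \emph{admissible} if they satisfy Eq.~\eqref{constr}. The first constraint is a linear ordinary differential equation for $\mu$. If the free data are even in $z$, its coefficients are odd, and all its solutions are periodic. Thus the admissible data form an infinite-dimensional family.

\section{Mass parameters and the nonlinear perturbations}\label{sec:stab}

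\subsection{The two masses}

We first find the spectrum of $\mathcal L$. The variables $\Xi$ and $p$ have eigenvalue $-3$, and $q$ and $\chi_1$ have eigenvalue $-1$. The pair $(\chi,\chi_0)$ obeys $\ddot\chi+3\dot\chi+u''(0)\chi=0$ and decays. By Eq.~\eqref{linmu}, $\mu$ contributes $-3$ and does not feed back. In class III this is the whole spectrum.

In classes I and II, consider the $z$-averages. Equations~\eqref{avg} and \eqref{linC} give $\delta T=6(3\delta F-\delta\Theta)/\phi$, and Eq.~\eqref{lin} becomes
\begin{equation}
\delta\dot T=2\delta B-6\delta T,\qquad \delta\dot F=3\delta F-2\delta\phi-\tfrac16\phi\,\delta T .
\end{equation}
We insert $\delta F=f_{TB}\delta T+f_{BB}\delta B$ and $\delta\phi=-f_{TT}\delta T-f_{TB}\delta B$, and eliminate $\delta B$. The result is
\begin{equation}\label{Mh}
\delta\ddot T+3\delta\dot T+M_{\rm h}^2\,\delta T=0 .
\end{equation}

For the part with zero average, Eq.~\eqref{psi} forces $\delta\psi=0$. In class II this gives $\delta F=\delta\Theta=0$. In class I it gives $\delta\phi=\delta F$ and $\delta R=(\Sigma/\Delta)\,\delta F$, so Eq.~\eqref{lin} yields
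\begin{equation}\label{Mi}
\delta\ddot F+3\delta\dot F+M_{\rm i}^2\,\delta F=0 .
\end{equation}
The two masses are those of Eq.~\eqref{masses}. They differ because $\psi$ can respond to a homogeneous perturbation, but not to an inhomogeneous one.

\subsection{Nonlinear stability and instability}

By the \emph{relevant masses} we mean $M_{\rm h}^2$ and $M_{\rm i}^2$ in class I, and $M_{\rm h}^2$ in class II. Class III has none. Let $K^i{}_j$ be the extrinsic curvature of the surfaces of constant $s$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $f$ be of class I, II or III at a de Sitter solution with $\phi\ne0$ and $u''(0)>0$.}

\emph{(a) Suppose all relevant masses are positive. For each $\bar c$ there are $k$, $\sigma>0$ and $\varepsilon_0>0$ with the following property. All admissible data with $c_0\le\bar c$ and $\varepsilon=\|(U,\ell)\|_k\le\varepsilon_0$ generate a smooth Gowdy symmetric solution for all $s\ge0$. It is unique up to the angle $\vartheta$ and a shift of $\lambda$ by a function of $s$. Its metric is future causally geodesically complete, and}
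\begin{equation}\label{decay}
\sup_z\left(|T-6H^2|+|B-18H^2|+|\chi|+|K^i{}_j-H\delta^i_j|\right)\le C\varepsilon e^{-\sigma s}.
\end{equation}

\emph{(b) Suppose one relevant mass is negative. There is $d>0$ such that, for all sufficiently small $c_0$, some arbitrarily small admissible data generate solutions that reach $\sup_z(|T-6H^2|+|B-18H^2|)\ge d$ in finite time.}

\medskip
Small $c_0$ only means that the initial surface is taken late enough. The proof interpolates between a growing high norm and a controlled low norm, an idea used for big bang stability in Ref.~\cite{FRS}. Part (b) follows the bootstrap method of Ref.~\cite{GS}.

\medskip\noindent\emph{Proof.} Assume Eq.~\eqref{small}. Differentiate Eq.~\eqref{abs} up to $k$ times, and integrate the principal term by parts using the symmetry of $\mathcal A$. The resulting terms and the commutators are bounded by
\[
C_k\left(\|\partial_zc\|_\infty\|U\|_k+\|\partial_zc\|_{k-1}\|\partial_zU\|_\infty\right)\|U\|_k\le C_k\delta\,\|(U,\ell)\|_k^2 .
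\]
The norm of $\mathcal L$ does not depend on $k$. With Eq.~\eqref{tame}, and $\delta$ small in terms of $k$, we get
\begin{equation}\label{top}
\|(U,\ell)(s)\|_k\le e^{C_*s}\|(U,\ell)(0)\|_k,\qquad C_*\ \text{independent of }k .
\end{equation}
For the low norm we use
\begin{equation}\label{duh}
\|U(s)-e^{\mathcal Ls}U(0)\|_2\le C\int_0^s\|e^{\mathcal L(s-r)}\|\left[c_0e^{-r}\|U\|_3+(\|U\|_2+\|\ell\|_2)\|U\|_2\right]dr ,
\end{equation}
together with $\|U\|_3\le\|U\|_2^{1-\theta}\|U\|_k^{\theta}$, where $\theta=1/(k-2)$.

(a) The spectrum of $\mathcal L$ lies in the open left half-plane. Hence $\|e^{\mathcal Ls}\|\le K_0e^{-2\sigma s}$ for some $\sigma>0$. Choose $k$ so large that $\theta(C_*+\sigma)\le1/2$.

Suppose that $\|U\|_2\le K\varepsilon e^{-\sigma s}$ on some interval, with $K\geq1$. Then $\|\ell\|_2\le CK\varepsilon$ by Eq.~\eqref{tame}, so Eq.~\eqref{small} persists for small $\varepsilon$. By Eq.~\eqref{top} and interpolation, $\|U\|_3\le K^{1-\theta}\varepsilon e^{(1/2-\sigma)s}$. Equation~\eqref{duh} now gives
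\[
\|U(s)\|_2\le\left(K_0+CK^{1-\theta}+CK^2\varepsilon\right)\varepsilon e^{-\sigma s}.
\]
Take first $K$ large and then $\varepsilon_0$ small. The bracket is then at most $K/2$. By continuity, the assumed bound holds for all $s\geq0$. The Lemma turns $U$ into a solution of the field equations.

The scalars $T,B$ are smooth functions of $U$ and the $z$-independent numbers. The curvature $K^i{}_j$ is built from $N$, $p$ and $h$, with $h$ given by Eq.~\eqref{hh}. This proves Eq.~\eqref{decay}.

Finally, let $E$ be the energy of a causal geodesic relative to $\bar e_0$. Since $K_{ij}$ is positive definite, $d\ln E/ds\le|D\ln N|\le Ce^{-s}$. Thus $E$ is bounded, and the affine length $\int N\,ds/E$ diverges.

(b) Let $M^2<0$ be the smallest relevant mass, and put $\nu=-\frac32+(\frac94-M^2)^{1/2}>0$. This is the eigenvalue of $\mathcal L$ with largest real part. It is simple in each matrix in which it occurs, so $\|e^{\mathcal Ls}\|\le K_0e^{\nu s}$. We construct admissible data with $\ell=0$ and
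\begin{equation}\label{data}
U(0)=\varepsilon U_1+O(c_0\varepsilon+\varepsilon^2),\qquad \mathcal LU_1=\nu U_1 ,
\end{equation}
in every Sobolev norm. We take $p,q,\chi,\chi_0,\chi_1$ to vanish.

If $M^2=M_{\rm h}^2$, let $U_1$ be the $z$-independent eigenvector and $U(0)=\varepsilon U_1$. The constraints are then trivial.

Otherwise, put $\delta F=\varepsilon\cos z$, $\delta\Theta=(\nu+2)\varepsilon\cos z$ and $\Xi=c_0\partial_zF$. The first constraint becomes
\[
\partial_z\mu=\left[\frac{6\phi\mu}{\Theta^2-\Xi^2}+2V\right]\partial_zF .
\]
For each constant $\psi$, its solution with $\delta\mu(0)=12\phi\varepsilon$ is even and periodic. The implicit function theorem applied to Eq.~\eqref{avg} then gives $\delta\psi=O(\varepsilon^2)$. Hence $\delta\mu=12\phi\varepsilon\cos z+O(\varepsilon^2)$. By Eqs.~\eqref{lin} and \eqref{linmu}, $(\delta F,\delta\Theta,\delta\mu)=(1,\nu+2,12\phi)\cos z$ is an eigenvector with eigenvalue $\nu$. This proves Eq.~\eqref{data}.

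Now choose $k$ with $\theta C_*\le1/2$. Suppose that $\|U\|_2\le2\|U_1\|_2\,\varepsilon e^{\nu s}$ on an interval where $\varepsilon e^{\nu s}\le d_1$. Then $\|\ell\|_2\le C\varepsilon e^{\nu s}$ and $\|U\|_3\le C\varepsilon e^{(\nu+1/2)s}$. Equation~\eqref{duh} gives
\[
\|U(s)-\varepsilon e^{\nu s}U_1\|_2\le C\,(c_0+d_1)\,\varepsilon e^{\nu s}.
\]
For small $c_0$ and $d_1$, this improves the assumption and preserves Eq.~\eqref{small}. The solution therefore exists until $\varepsilon e^{\nu s}=d_1$, when $U/d_1$ is close to $U_1$. The eigenvector has $\delta T\neq0$ in the first case and $\delta F\ne0$ in the second. So $(T,B)$ has moved by a fixed multiple of $d_1$, independent of $\varepsilon$. \hfill$\square$

\subsection{Applications}

\emph{The logarithmic model.} Let $f=\alpha T\log(T/T_0)+\beta B$. Take $\alpha<0$, $\eta<0$ and $6\gamma^2>T_0>0$, which covers the parameter values used in Ref.~\cite{KMT}. Write $v=\sqrt{-\eta}/a$, where $a$ is the scale factor, and $L=\log(6H^2/T_0)>0$. The solution of Ref.~\cite{KMT} has density $\rho$ and pressure $p_m$ given by
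\begin{equation}
H=\gamma\sqrt{1+v^2},\qquad \rho=-3\alpha H^2(L+2),\qquad \rho+p_m=-2\alpha\gamma^2v^2(L+3).
\end{equation}
Inhomogeneous perturbations require a model of the matter. A barotropic fluid would have $dp_m/d\rho\to-1/3$ at late times, so we use a scalar field. It is defined by
\begin{equation}
\chi(v)=\int_0^v\left[\frac{-2\alpha(L+3)}{1+v^2}\right]^{1/2}dv,\qquad u=\tfrac12(\rho-p_m).
\end{equation}
Since $dv/dt=-Hv$ in cosmic time $t$, this field reproduces $\rho$ and $p_m$. The function $\chi(v)$ is odd and increasing, so $u$ is a smooth even function of $\chi$. Expanding at $v=0$ gives $u''(0)=2\gamma^2$. Moreover $\phi=-\alpha(L+1)>0$ and $f_T+2Tf_{TT}=\alpha(L+3)\ne0$. The model is thus of class III at its limit $H=\gamma$. Since $U\to0$ along the solution, it eventually enters the region covered by Theorem 1(a).

Earlier times are covered by continuous dependence. In class III,
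\begin{equation}
\mathcal C=\frac{2N^2}{\phi}\left[\varrho(T)-u-\frac{\chi_0^2+\chi_1^2}{2N^2}\right]-|q|^2,\qquad \varrho=\tfrac12\tilde f-T\tilde f_T .
\end{equation}
By Eq.~\eqref{sys}, the $s$-derivative of $\chi_0/N$ contains no $\dot\phi$. On the background, the coefficient of $\dot T$ in the derivative of Eq.~\eqref{avg} is therefore proportional to $d\varrho/dT=-\alpha(L+3)/2\neq0$. Solving for $\dot T$ gives a symmetric hyperbolic system near any finite stretch of the solution, and this system preserves Eq.~\eqref{avg}. We conclude the following.

\medskip\noindent\textbf{Corollary.} \emph{For every $\beta$ and every initial time, all sufficiently small Gowdy symmetric perturbations of this solution that obey Eqs.~\eqref{constr} and \eqref{avg} are future complete. They satisfy Eq.~\eqref{decay} with $H=\gamma$, for a suitable constant on the right side.}

\medskip
\emph{The power law model.} Let $f=-T+f_0T^mB^n$ in vacuum. The de Sitter solution has $f_0T^mB^n=T/(2m+n-1)$ and $\phi=(m+n-1)/(2m+n-1)$. It is of class I when $mn(n-1)(m+n-1)\ne0$. Equation~\eqref{masses} gives
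\begin{equation}
\frac{M_{\rm h}^2}{H^2}=\frac{18(2m+n-1)(m+n-1)}{n(1-n)},\qquad
\frac{M_{\rm i}^2}{H^2}=-\frac{2\left[9m(m-1)+8mn+n(n-1)\right]}{mn}.
\end{equation}
The first formula reproduces the eigenvalues found in Ref.~\cite{LGR}. The stable node illustrated there, $(m,n)=(3,-4)$, has $M_{\rm h}^2=9H^2/5$ but $M_{\rm i}^2=-11H^2/3$. It is therefore unstable.

That example has $\phi<0$, but the effect is not tied to this sign. Every model with $m\ge1$ and $0<n<1$ has $\phi>0$ and is an FLRW attractor, and all of them have $M_{\rm i}^2<0$. In contrast, $(m,n)=(-1,1/2)$ has $M_{\rm h}^2=270H^2$ and $M_{\rm i}^2=55H^2$, and it is nonlinearly stable in the Gowdy class.

\emph{The quadratic model.} Let $f=-2\Lambda-T+A_2T^2+A_3B^2+A_4TB$, a form studied in Ref.~\cite{Franco}. On the branch with $H\to0$ as $\Lambda\to0^+$,
\begin{equation}
M_{\rm h}^2\to\frac1{6A_3},\qquad M_{\rm i}^2\to\frac{2(A_2+A_3+A_4)}{3(4A_2A_3-A_4^2)} .
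\end{equation}
For $A_2=0$ and $A_3,A_4>0$, the FLRW attractor is unstable at a rate that stays finite as $H\to0$. The instability is then much faster than the expansion.

\subsection{Perturbations without Gowdy symmetry}

At linear order, the mass $M_{\rm i}^2$ does not depend on the symmetry. Under a local Lorentz transformation with parameter $\epsilon^{AB}$, Eq.~\eqref{W} gives $\delta W=-(e_B\epsilon^{AB})\,e_A$. The antisymmetric field equations are therefore
\begin{equation}
\dv\left[(e_B\psi)\,e_A-(e_A\psi)\,e_B\right]=0 .
\end{equation}
On de Sitter space, their linearised $(0i)$ components give $H\partial_i\delta\psi=0$, in agreement with Ref.~\cite{Pert}. Every mode with non-zero wave vector thus has $\delta\psi=0$ and obeys the linearisation of Eq.~\eqref{const}. In class I the trace of that equation is $\Box\,\delta\phi=M_{\rm i}^2\,\delta\phi$. In classes II and III we have $\delta\phi=0$, and the metric equations are those of GR.

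At nonlinear order the reflection symmetry matters. It is known that tetrads with constant $T$ turn solutions of GR into solutions of $f(T)$ gravity \cite{BFG}. We now build such tetrads on the torus, arbitrarily close to the diagonal one.

Let $\bar e_A$ be the diagonal tetrad of any flat FLRW metric. For a constant $\epsilon$ and a function $\zeta(t)$, define
\begin{equation}\label{helix}
\begin{aligned}
\hat e_1&=\cos z\,\bar e_1+\sin z\,\bar e_2, & \hat e_2&=-\sin z\,\bar e_1+\cos z\,\bar e_2,\\
e_0&=\cosh\zeta\,\bar e_0+\sinh\zeta\,\hat e_1, & \tilde e_1&=\sinh\zeta\,\bar e_0+\cosh\zeta\,\hat e_1,\\
\tilde e_2&=\cos\epsilon\,\hat e_2+\sin\epsilon\,\bar e_3, & e_3&=-\sin\epsilon\,\hat e_2+\cos\epsilon\,\bar e_3,\\
e_1&=\cos z\,\tilde e_1-\sin z\,\tilde e_2, & e_2&=\sin z\,\tilde e_1+\cos z\,\tilde e_2 .
\end{aligned}
\end{equation}
This tetrad is periodic and gives the same metric. It is invariant under translations of $x,y$, and it equals $\bar e_A$ when $\epsilon=\zeta=0$. The vectors $\hat e_1,\hat e_2,\bar e_3$ are divergence-free. Equation~\eqref{W} therefore gives
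\[
W=3H\bar e_0-\frac{d\zeta}{dt}\,\hat e_1+\frac{\sin\epsilon}{a}\,\tilde e_1 .
\]
Both $T$ and $B$ are shifted from their diagonal values by
\begin{equation}\label{shift}
b(t)=\frac{2}{a^3}\frac{d}{dt}\left(a^2\sin\epsilon\,\sinh\zeta\right).
\end{equation}
For any small $\epsilon\ne0$, we can realise any prescribed $b(t)$ by solving for $\zeta$.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) Suppose $2f_{TT}+5f_{TB}+3f_{BB}\neq0$ at a de Sitter solution; this always holds in class III. For every $H_1$ near $H$, there is a smooth solution on the torus whose metric is de Sitter with Hubble rate $H_1$. As $H_1\to H$, its tetrad tends to the original one with all derivatives on compact time intervals. Thus the de Sitter solution is not asymptotically stable among all tetrads.}

\emph{(b) Let $f=\tilde f(T)+\beta B$. Take a flat FLRW solution and a time $t_0$ at which $H$, $\phi$, $f_{TT}$, $\phi-2Tf_{TT}$ and $d\chi/dt$ are non-zero. There are smooth solutions whose data $(e_A,\partial_te_A,\chi,\partial_t\chi)$ at $t_0$ converge smoothly to those of the given solution, but which all have one fixed, different metric.}

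\medskip\noindent\emph{Proof.} (a) By Eq.~\eqref{const}, it suffices to find constant $T,B$ with $R=12H_1^2$ and $4V=\phi R$ at $\chi=0$. By Eq.~\eqref{dV}, the $T$-derivative of $4V-\phi R$ at fixed $R$ is $12H^2(2f_{TT}+5f_{TB}+3f_{BB})$. The implicit function theorem gives such constants, with $b=B-18H_1^2=O(H_1-H)$. In Eq.~\eqref{helix} take
\[
a=e^{H_1t},\qquad \epsilon=|H_1-H|^{1/2},\qquad \sinh\zeta=\frac{ba}{6H_1\sin\epsilon}.
\]
Then Eq.~\eqref{shift} holds, and $\zeta=O(\epsilon)$ with all derivatives on compact time intervals.

(b) Freeze $\phi$ and $V-u$ at their values at $t_0$. Equation~\eqref{const} is then Einstein's equation with a cosmological constant. The given values of $a,H,\chi,d\chi/dt$ satisfy its constraint $3H^2\phi=V+\frac12(d\chi/dt)^2$. Let $H(t)$ now denote the FLRW solution of this frozen system.

Use Eq.~\eqref{helix} with $b=6H(t_0)^2-6H(t)^2$ and $\zeta(t_0)=0$. Then $T$ is constant, and the full field equations hold. Since $b(t_0)=0$, also $d\zeta/dt=0$ at $t_0$. The data therefore differ from the given ones by $O(\epsilon)$, while the metric does not depend on $\epsilon$. At $t_0$ this metric has $dH/dt=-(d\chi/dt)^2/(2\phi)$. For the given solution the denominator is $2(\phi-2Tf_{TT})$, so the metrics differ. \hfill$\square$

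\section{Results and Conclusion}\label{sec:concl}

We have obtained a criterion for the stability of the de Sitter phase of $f(T,B)$ gravity under nonlinear, inhomogeneous perturbations with Gowdy symmetry. For generic $f$, the conditions $M_{\rm h}^2>0$ and $M_{\rm i}^2>0$ are sufficient, and a negative value of either gives instability. Unlike in $f(R)$ gravity, the second condition does not follow from the first. An attractor of the Friedmann equations can therefore be unstable, as happens in the power law and quadratic models. The instability occurs for exact solutions, so it persists in any larger class of perturbations.

For the logarithmic model of Ref.~\cite{KMT} with a scalar source, the homogeneous linear analysis has been extended to a global nonlinear result that includes gravitational waves and holds for every $\beta$. Without the reflection symmetry this stability is lost. By Theorem 2, arbitrarily small changes of the tetrad data then alter the expansion history by a finite amount.

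The estimates control the metric, the scalar field and the invariants $T$ and $B$; no decay is claimed for the Lorentz angles. We have not treated vanishing masses, Lagrangians outside the three classes, or fluid matter.

\end{document}
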